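\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calw}{{\mathcal W}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\sat}{\beta_{\mathrm{sat}}}
\newcommand{\connK}{\stackrel{K}{\longleftrightarrow}}
\allowdisplaybreaks

\begin{document}
\title[Subexponentiality of two-point functions]{Subexponentiality of two-point functions of long-range random-cluster models}
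\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the long-range random-cluster model on $\Z^d$ with $q\ge1$ and $\beta<\beta_c$, we prove that three properties are equivalent: the two-point function $G$ is subexponential; the interaction $J$ is subexponential; $J$ is long-tailed and $G\sim\beta\chi^2J/q$. This gives a necessary and sufficient condition for the asymptotic formula of Newman--Spohn and Aoun. For interactions $J=\psi e^{-\rho}$, with $\rho$ a norm, we prove that the saturation transition is sharp without any regularity assumption on the prefactor $\psi$. Under an almost decreasing condition and a convolution condition we then obtain the exact asymptotics of $G$ in the whole saturated regime. Every power-law prefactor for which this regime exists is covered. The main tool is a bound of $G$ by a compound geometric series, which replaces the Simon--Lieb inequality. The results apply to Potts and Ising correlations.
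\end{abstract}
\maketitle

\section{Introduction}
The question of how the correlations of a ferromagnet inherit the tail of a slowly decaying interaction $J$ goes back at least to Iagolnitzer and Souillard \cite{IS}. Newman and Spohn \cite{NS} found the exact asymptotics for the Ising model above the critical temperature. Related results are due to Spohn and Zwerger \cite{SZ} for one-dimensional $O(N)$ models and to Braga et al.\ \cite{BCS} for percolation. These works rest on inequalities of Simon--Lieb type, which are not available for a general cluster weight $q$. Aoun \cite{Aoun} used instead the exponential tail of the cluster volume, established by Hutchcroft \cite{Hutchcroft}. He proved that the two-point function of the random-cluster model satisfies
\begin{equation}\label{eq:NS}
 G_\beta(x)\sim\frac{\beta\chi(\beta)^2}{q}\,J(x),\qquad |x|\to\infty,
\end{equation}
for all $q\ge1$ and $\beta<\beta_c$, where $\chi$ is the susceptibility. His hypotheses on $J$ are monotonicity and regularity conditions modelled on power laws. To our knowledge, no necessary and sufficient condition for \eqref{eq:NS} has been found, even for $q=1$ or $q=2$.

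The problem is harder for $J=\psi e^{-\rho}$, where $\rho$ is a norm and $\psi$ is a correction of lower order. Aoun et al.\ \cite{AIOV} discovered that the inverse correlation length in a direction $s$ may then equal $\rho(s)$ on a whole interval $(0,\sat(s))$, called the saturated regime. Aoun, Ott and Velenik \cite{AOV} gave the optimal criterion for $\sat(s)>0$. They also proved sharpness of the transition at $\sat(s)$, and an analogue of \eqref{eq:NS} below it, for stretched exponential prefactors and for $\psi=\rho^{-\alpha}$ with $\alpha>2d$ (see also \cite{AK}). Saturation, however, occurs for much smaller exponents. For the Euclidean norm it occurs exactly when $\alpha>(d+1)/2$. As far as we know, both sharpness and the asymptotics in the whole saturated regime have remained open for the intermediate exponents.

We settle these problems. Among long-tailed interactions, \eqref{eq:NS} holds if and only if $J$ is a subexponential density on $\Z^d$. Moreover, $G_\beta$ is subexponential if and only if $J$ is. The saturation transition is sharp for every prefactor. Finally, exact asymptotics hold for all $\beta<\sat(s)$ for a class of almost decreasing prefactors that contains all negative powers.

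The method is taken from the study of infinitely divisible laws. Embrechts et al.\ \cite{EGV} proved a three-fold equivalence for the tails of such a law and of its L\'evy measure, and Matsui \cite{Matsui} proved it for two-sided densities. Matsui cuts the L\'evy density at a high level. The jumps below the level give a factor with an exponentially small tail, and those above it give a convolution series with a small parameter. The series is controlled by Kesten's bound, which the almost decreasing property supplies when only one of the two tails is regular. The converse statements come from the quadratic term of the series and from an atom at the origin, which allows a convolution to be undone. We follow this scheme, with $J$ in the role of the L\'evy density and $G_\beta$ in the role of the probability density.

Two things have to be added. First, $G_\beta$ is not given by a convolution series. We show that it is bounded by one, if the clusters of short edges carry a small exponential weight in their volume. Second, this weight must remain integrable after an exponential tilt that is critical for $J$. For this we extend to $q\ge1$ a stochastic comparison found by Vanneuville \cite{Vanneuville} for Bernoulli percolation. We combine it with the concatenation of bridges, a classical device for self-avoiding walks \cite{MS}.

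Section \ref{sec:prelim} introduces the model and the classes of functions. Section \ref{sec:main} contains the main theorems and the convolution estimates behind them. The comparison with a compound geometric series is stated in Section \ref{sec:geom}. Section \ref{sec:appl} gives applications to spin correlations and to the shape of a long connection. The proofs of the new results of Sections \ref{sec:main} and \ref{sec:geom} are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}
Fix $d\ge1$ and any norm $|\cdot|$ on $\R^d$, and put $B_R=\{x\in\Z^d:|x|\le R\}$. For functions $a,b$ on $\Z^d$ and $t\in\R^d$ we write
\[
 \|a\|=\sum_x|a(x)|,\qquad a*b(x)=\sum_ya(y)b(x-y),\qquad a^t(x)=e^{t\cdot x}a(x).
\]
Note that $(a*b)^t=a^t*b^t$. The $k$th convolution power is $a^{*k}$. Limits in $x$, and the symbols $\sim$, $o$, $O$, refer to $|x|\to\infty$. The letter $c$ stands for positive constants that may change from line to line.

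Throughout, $q\ge1$, and $J:\Z^d\to[0,\infty)$ is even and summable, with $J(0)=0$ and with support generating $\Z^d$. An edge is a pair $e=\{x,y\}$ with $J(e):=J(x-y)>0$. For $\beta>0$ put $w=e^{\beta J}-1$, so that $\beta J\le w\le cJ$ and $w-\beta J=o(J)$. The free random-cluster measure in a finite set $\Lambda\subset\Z^d$ is
\[
 \Phi_{\Lambda,\beta}(\omega)\ \propto\ q^{k(\omega)}\prod_{e\in\omega}w(e).
\]
Here $\omega$ is the set of open edges inside $\Lambda$ and $k(\omega)$ is the number of clusters. We denote by $\calc(x)$ the cluster of $x$ as a graph and by $C(x)$ its vertex set. We put $C=C(0)$ and write $\#$ for the number of vertices. The following facts are standard (\cite{ACCN}, \cite[Chapters 3 and 4]{Grimmett}).
\begin{itemize}
\item[(F1)] $\Phi_{\Lambda,\beta}$ is positively associated, also after conditioning on the states of some edges.
\item[(F2)] Given $\calc(x)$, the configuration in $\Lambda\setminus C(x)$ has law $\Phi_{\Lambda\setminus C(x),\beta}$.
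\item[(F3)] $\Phi_{\Lambda,\beta}$ is stochastically increasing in $\Lambda$ and in $\beta$. It is dominated by the product measure with edge probabilities $1-e^{-\beta J(e)}\le\beta J(e)$.
\end{itemize}
The limit $\Phi_\beta$ as $\Lambda\uparrow\Z^d$ is positively associated, and it is invariant under translations and under $x\mapsto-x$. By (F3), probabilities converge for countable unions of local increasing events, and also for events determined by the edges that meet a finite set. We use square brackets for expectations. Define
\[
 G_\beta(x)=\Phi_\beta(x\in C),\qquad\chi_t(\beta)=\|G_\beta^t\|,\qquad\chi(\beta)=\chi_0(\beta),
\]
and $\beta_c=\sup\{\beta:\Phi_\beta(\#C<\infty)=1\}\in(0,\infty]$. The index $\beta$ is omitted when it is clear.

Positive association gives $G(x+y)\ge G(x)G(y)$, and $G>0$ everywhere. Hence the inverse correlation length $\nu_\beta(x)=-\lim_nn^{-1}\log G_\beta(nx)$ exists, extends to a seminorm on $\R^d$, and satisfies $G_\beta\le e^{-\nu_\beta}$. Put
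\[
 \calw_\beta=\{t\in\R^d:\ t\cdot x\le\nu_\beta(x)\ \text{for all}\ x\}.
\]
Then $G_\beta^t\le1$ for $t\in\calw_\beta$.

Saturation concerns interactions of the form
\begin{equation}\label{eq:J}
 J(x)=\psi(x)e^{-\rho(x)}\quad(x\ne0),\qquad\psi>0,\quad\log\psi(x)=o(|x|),
\end{equation}
where $\rho$ is a norm. Since $G_\beta\ge cJ$ (see Proposition \ref{prop:glue}), we have $\nu_\beta\le\rho$. For $s\in\R^d\setminus\{0\}$ let
\[
 \sat(s)=\sup\{\beta\in(0,\beta_c):\ \nu_\beta(s)=\rho(s)\},\qquad\sup\emptyset=0.
\]
A vector $t$ is \emph{dual} to $s$ if $t\cdot s=\rho(s)$ and $t\cdot x\le\rho(x)$ for all $x$.

\begin{definition}
Let $f:\Z^d\to[0,\infty)$.\\
$(\mathrm i)$ $f$ is long-tailed, written $f\in\call$, if $f(x)>0$ for large $|x|$ and $f(x+y)\sim f(x)$ for each $y\in\Z^d$.\\
$(\mathrm{ii})$ $f$ is subexponential, written $f\in\cals$, if $f\in\call$, $\|f\|<\infty$ and $f*f\sim2\|f\|f$.
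\end{definition}

A tilted interaction $J^t$ is heavy-tailed in some directions only. As in \cite{Matsui}, the other directions are controlled by a weak form of monotonicity.

\begin{definition}
$(\mathrm i)$ A function $\psi:\Z^d\to(0,\infty)$ is almost decreasing $($al.d.$)$ if $\psi(y)\le c\psi(x)$ whenever $|y|\ge|x|$. Its envelope $\Psi(r)=\sup_{|x|\ge r}\psi(x)$ is then non-increasing, and $\psi(x)\le\Psi(|x|)\le c\psi(x)$.\\
$(\mathrm{ii})$ The class $\cals(\Psi)$ consists of the summable functions $a\ge0$ such that $a(x)=O(\Psi(|x|))$ and
\begin{equation}\label{eq:SPsi}
 \lim_{R\to\infty}\limsup_{r\to\infty}\frac1{\Psi(r)}\sum_{|y|>R}a(y)\,\Psi\big(|y|\vee(r-|y|)\big)=0.
\end{equation}
\end{definition}

\section{Main results}\label{sec:main}
We begin with heavy-tailed interactions. No monotonicity or isotropy is assumed here.

\begin{theorem}\label{thm:sub}
Let $q\ge1$ and $0<\beta<\beta_c$. The following are equivalent.
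\begin{align*}
 (\mathrm i)\quad&G_\beta\in\cals.\\
 (\mathrm{ii})\quad&J\in\cals.\\
 (\mathrm{iii})\quad&J\in\call\quad\text{and}\quad\lim_{|x|\to\infty}G_\beta(x)/J(x)=\beta\chi(\beta)^2/q.
\end{align*}
\end{theorem}

We turn to exponentially decaying interactions. The next theorem says that a tilted two-point function which is bounded at some subcritical $\beta'$ is summable at every smaller $\beta$.

\begin{theorem}\label{thm:sharp}
Suppose that $\sum_xe^{a|x|}J(x)<\infty$ for some $a>0$, and let $0<\beta<\beta'<\beta_c$. There is $\delta>0$ such that, for every $t\in\calw_{\beta'}$,
\begin{equation}\label{eq:M}
 M:=\sum_xe^{t\cdot x}\,\Phi_\beta\big[e^{\delta\#C};\,x\in C\big]<\infty.
\end{equation}
In particular, for every interaction of the form \eqref{eq:J} and every $s\ne0$,
\begin{equation}\label{eq:sharp}
 \sat(s)=\sup\{\beta\in(0,\beta_c):\ \chi_t(\beta)<\infty\ \text{for some $t$ dual to $s$}\}.
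\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sat}
Let $J$ be of the form \eqref{eq:J}, with $\psi\in\call$ al.d. Let $0<\beta<\beta'<\beta_c$ and $t\in\calw_{\beta'}$, and suppose that $J^t\in\cals(\Psi)$. If $|x|\to\infty$ while $\rho(x)-t\cdot x$ stays bounded, then
\begin{equation}\label{eq:sat}
 G_\beta(x)\sim\frac\beta q\,J(x)\sum_yG_\beta^{*2}(y)\,e^{\rho(x)-\rho(x-y)},
\end{equation}
and the sum stays bounded away from $0$ and $\infty$.
\end{theorem}

For the usual prefactors the condition $J^t\in\cals(\Psi)$ holds automatically.

\begin{corollary}\label{cor:sat}
Let $J$ be of the form \eqref{eq:J}, and assume one of the following.\\
$(a)$ $\psi\in\call$ is al.d.\ and $\Psi(r)\le c\Psi(2r)$. An example is $\psi(x)=|x|^{-\alpha}$, $x\neq0$, with any $\alpha>0$.\\
$(b)$ $\psi(x)=e^{-a|x|^\eta}$ with $a>0$ and $0<\eta<1$.\\
Let $s\ne0$ and $0<\beta<\sat(s)$, and let $x_n\in\Z^d$ be such that $x_n-ns$ is bounded. Then \eqref{eq:sat} holds along $(x_n)$, and $G_\beta(x_n)/J(x_n)$ is bounded away from $0$ and $\infty$. If $\rho$ is differentiable at $s$, then
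\[
 \lim_{n\to\infty}\frac{G_\beta(x_n)}{J(x_n)}=\frac{\beta\chi_t(\beta)^2}q<\infty,\qquad t=\nabla\rho(s).
\]
If $s\in\Z^d$ and $x_n=ns$, the ratio converges for every norm $\rho$.
\end{corollary}

These results are proved in Section \ref{sec:proofs}.

\begin{remark}
$(\mathrm i)$ Property $(\mathrm{ii})$ of Theorem \ref{thm:sub} involves neither $\beta$ nor $q$. So if $(\mathrm i)$ or $(\mathrm{iii})$ holds for one subcritical pair $(q,\beta)$, then both hold for all such pairs.\\
$(\mathrm{ii})$ The class $\cals$ contains the summable powers and all stretched exponentials. It also contains functions that are not al.d. An example is $f(x)=(1+|x_1|^a+|x_2|^b)^{-1}$ on $\Z^2$, with $a,b>0$, $a\ne b$ and $1/a+1/b<1$. Indeed, $f(y)\wedge f(x-y)\le cf(x)$, so that \eqref{eq:middle} below holds.\\
$(\mathrm{iii})$ Since $cJ\le G_\beta\le\sum_k(\beta J)^{*k}$, identity \eqref{eq:sharp} recovers the criterion of \cite{AOV}: $\sat(s)>0$ if and only if $\|J^t\|<\infty$ for some $t$ dual to $s$. For the Euclidean norm and $\psi(x)=|x|^{-\alpha}$ this means $\alpha>(d+1)/2$. Corollary \ref{cor:sat} covers this entire range.\\
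$(\mathrm{iv})$ For $\sat(s)<\beta<\beta_c$ the ratio $G_\beta(x_n)/J(x_n)$ grows exponentially. So the range of $\beta$ in Corollary \ref{cor:sat} is optimal up to its endpoint, about which we make no claim. We do not claim that the conditions on $\psi$ in Theorem \ref{thm:sat} are necessary.
\end{remark}

\subsection{Known properties of $\call$ and $\cals$}
The next lemma is classical on the half-line (\cite{CNW}, \cite[Chapter 4]{FKZ}). We include the short proof on $\Z^d$.

\begin{lemma}\label{lem:known}
$(\mathrm i)$ Let $f\in\call$ be positive everywhere. For each $\eta>0$ there is $c$ such that $f(x+y)\le ce^{\eta|y|}f(x)$ for all $x,y$. In particular, exponentially decaying functions are $o(f)$.\\
$(\mathrm{ii})$ A summable $f\in\call$ belongs to $\cals$ if and only if
\begin{equation}\label{eq:middle}
 \lim_{R\to\infty}\limsup_{|x|\to\infty}\frac1{f(x)}\sum_{|y|>R,\,|x-y|>R}f(y)f(x-y)=0.
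\end{equation}
Hence $f\in\cals$, $g\ge0$ and $g\sim cf$ imply $g\in\cals$.\\
$(\mathrm{iii})$ Let $f\in\cals$ be positive everywhere, let $a,b\ge0$ be $O(f)$, and put $[a]_f=\limsup a(x)/f(x)$. Then $[a*b]_f\le\|a\|[b]_f+\|b\|[a]_f$. For each $\theta>\|a\|$ there is $c$ such that $a^{*k}\le c\theta^kf$ for all $k\ge1$ $($Kesten's bound$)$.
\end{lemma}

\begin{proof}
For $(\mathrm i)$, join $x$ to $x+y$ by a self-avoiding nearest-neighbour path with at most $c|y|$ steps. Outside a large finite set the ratio of neighbouring values of $f$ is as close to $1$ as we wish. The steps that meet this set contribute a bounded factor.

In $f*f(x)$, the terms not counted in \eqref{eq:middle} sum to $(2\sum_{B_R}f+o(1))f(x)$. This gives $(\mathrm{ii})$. The same splitting of $a*b(x)$ gives the first assertion of $(\mathrm{iii})$.

Let $\|a\|<\theta_0<\theta$ and $\alpha_k=\sup a^{*k}/f$. By \eqref{eq:middle} and $f\in\call$, there are $R,R'$ such that $\sum_{|y|>R}f(y)a(x-y)\le\theta_0f(x)$ for $|x|>R'$. For such $x$,
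\[
 a^{*(k+1)}(x)\le\theta_0\alpha_kf(x)+\|a\|^k\max_{|y|\le R}a(x-y)\le(\theta_0\alpha_k+c\theta_0^k)f(x).
\]
For $|x|\le R'$ the same bound follows from $a^{*(k+1)}\le\|a\|^{k+1}$. Thus $\alpha_k\le ck\theta_0^k$.
\end{proof}

\subsection{A Kesten bound under the al.d.\ condition}
Kesten bounds for almost decreasing densities on $\R$ and $\R^d$ appear in \cite{FT}; see also \cite{KP}. We need a version in which the majorant $\Psi(|x|)$ need not be summable. Write $[a]_\Psi=\limsup a(x)/\Psi(|x|)$.

\begin{lemma}\label{lem:ald}
Let $\psi\in\call$ be al.d.\\
$(\mathrm i)$ Every exponentially decaying $a\ge0$ belongs to $\cals(\Psi)$ and has $[a]_\Psi=0$.\\
$(\mathrm{ii})$ For each finite family $\mathcal A\subset\cals(\Psi)$ there is $c$ such that, for all $m\ge1$, $a_1,\dots,a_m\in\mathcal A$ and $x\in\Z^d$,
\begin{align*}
 a_1*\dots*a_m(x)&\le c\,2^m\,\Psi(|x|)\sum_{i=1}^m\prod_{j\ne i}\|a_j\|,\\
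 [a_1*\dots*a_m]_\Psi&\le2^m\sum_{i=1}^m[a_i]_\Psi\prod_{j\ne i}\|a_j\|.
\end{align*}
\end{lemma}

\section{The compound geometric comparison}\label{sec:geom}
This section states the estimates on the model from which the main theorems follow. The first one trades a small change of $\beta$ for an exponential factor in the volume.

\begin{proposition}[Volume]\label{prop:vol}
Let $0<\beta<\beta'<\beta_c$. There are $h,c>0$ such that
\[
 \Phi_\beta(x\in C,\ \#C\ge n)\le ce^{-hn}G_{\beta'}(x),\qquad x\in\Z^d,\ n\ge1.
\]
\end{proposition}

The case $x=0$ is Hutchcroft's theorem \cite{Hutchcroft}. It shows that \eqref{eq:M} holds with $t=0$ and some $\delta>0$, for every $J$ and every $\beta<\beta_c$. In particular $\chi(\beta)<\infty$. For $q=1$ the proposition follows from the comparison method of \cite{Vanneuville}. Our proof adapts that method and handles the dependence between edges by induction.

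Fix $K>0$. Call an edge $\{x,y\}$ short if $|x-y|\le K$, and long otherwise. Write $x\connK y$ if $x$ and $y$ are joined by a path of short open edges, and put
\[
 \vep_K=\beta\sum_{|y|>K}J(y),\qquad g_K(x)=\Phi_\beta\big[e^{\vep_K\#C};\,0\connK x\big],\qquad\ell_K(x)=\frac{w(x)}q\one_{\{|x|>K\}}.
\]

\begin{proposition}[Factorization]\label{prop:fact}
For all $\beta,K>0$,
\begin{equation}\label{eq:fact}
 G_\beta\le\sum_{k=0}^\infty h_{K,k},\qquad h_{K,k}:=g_K^{*(k+1)}*\ell_K^{*k}.
\end{equation}
\end{proposition}

Here $g_K$ is the light-tailed factor, in the following sense.

\begin{lemma}\label{lem:light}
Suppose that \eqref{eq:M} holds for some $t$ and $\delta>0$. If $\vep_K\le\delta/2$, then $\|g_K^t\|\le M$ and $g_K^t(x)\le Me^{-\delta|x|/(2K)}$. Moreover, $\|g_K^t-G_\beta^t\|\to0$ as $K\to\infty$.
\end{lemma}

The matching lower bound comes from gluing clusters. For a finite connected graph $\Gamma$, let $P(\Gamma)$ be the $\Phi_\beta$-probability that $\Gamma$ is an open cluster. Put
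\[
 p_0=\Phi_\beta(C=\{0\})\ge e^{-\beta\|J\|},\qquad b_R(x)=\Phi_\beta(x\in C\subset B_R).
\]
For $|x|>2R$, let $E_R(x)$ be the event that $\calc(0)$ consists of a connected graph in $B_R$ containing $0$, a connected graph in $x+B_R$ containing $x$, and a single edge between them.

\begin{proposition}[Gluing]\label{prop:glue}
If $\Gamma$ and $\Gamma'$ have no common vertex and the edge $e$ joins them, then
\begin{equation}\label{eq:glue}
 P(\Gamma\cup e\cup\Gamma')\ge q^{-1}w(e)P(\Gamma)P(\Gamma').
\end{equation}
Consequently $G_\beta\ge\beta q^{-1}p_0^2J$, and for $|x|>2R$,
\begin{align}
 \Phi_\beta(E_R(x))&\ge\beta q^{-1}\,b_R^{*2}*J(x),\label{eq:low1}\\
 G_\beta(x)&\ge\Phi_\beta(E_R(x))+\beta^2q^{-2}p_0^3\sum_{|y|>R,\,|x-y|>R}J(y)J(x-y).\label{eq:low2}
\end{align}
\end{proposition}

Inequality \eqref{eq:low2} shows that a long and monotone tail is not enough for \eqref{eq:NS}, not even up to constants.

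\begin{example}
Let $d=1$ and $J(x)=e^{-U(|x|)}$ for $x\ne0$. Here $U$ is continuous, $U(0)=0$, and $U$ has slope $1/k$ on $[r_k,r_{k+1}]$. The integers $r_k$ are chosen inductively so that $r_1=0$ and
\[
 r_{k+1}\ge2r_k+ke^{U(r_k)}+(k+1)^2.
\]
Then $J$ is long-tailed and decreasing in $|x|\ge 1$. It is summable, because $U(r)\ge r/k\ge\sqrt r$ on $[r_k,r_{k+1}]$ for $k\ge2$. For $x=r_{k+1}$ and $r_k\le y\le x-r_k$, we have $J(y)J(x-y)\ge e^{-U(r_k)}J(x)$. So \eqref{eq:low2} with $R=1$ gives $G_\beta(r_{k+1})\ge ckJ(r_{k+1})$. The ratio $G_\beta/J$ is therefore unbounded for every $\beta>0$ and every $q\ge1$.
\end{example}

\section{Application to spin correlations and long connections}\label{sec:appl}
For an integer $q\ge2$, consider the Potts model with free boundary condition and weight $\exp\{\beta\sum_{\{x,y\}}J(x-y)\one_{\{\sigma_x=\sigma_y\}}\}$. The Edwards--Sokal coupling \cite[Section 1.4]{Grimmett} gives
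\[
 \mathbb P_\beta(\sigma_0=\sigma_x)-q^{-1}=(1-q^{-1})G_\beta(x).
\]
So all results of Section \ref{sec:main} are statements on Potts correlations. The Ising model with weight $\exp\{\beta\sum_{\{x,y\}}J(x-y)\sigma_x\sigma_y\}$ corresponds to $q=2$ and inverse temperature $2\beta$. Theorem \ref{thm:sub} then takes the following form.

\begin{proposition}
Consider the Ising model at any temperature above the critical one, and put $\chi=\sum_x\langle\sigma_0\sigma_x\rangle$. If either $J$ or $x\mapsto\langle\sigma_0\sigma_x\rangle$ is subexponential, then so is the other, and $\langle\sigma_0\sigma_x\rangle\sim\beta\chi^2J(x)$. If $J\in\call\setminus\cals$, this formula is false.
\end{proposition}

Thus the tail of an unknown interaction can be read off from the correlations under a hypothesis on the correlations alone. Subexponentiality is also the exact condition for a long connection to be made by one edge.

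\begin{proposition}
Let $q\ge1$, $0<\beta<\beta_c$ and $J\in\call$. Then $J\in\cals$ if and only if
\begin{equation}\label{eq:one}
 \lim_{R\to\infty}\liminf_{|x|\to\infty}\Phi_\beta(E_R(x)\mid x\in C)=1.
\end{equation}
\end{proposition}

\begin{proof}
Let $J\in\cals$. By Theorem \ref{thm:sub} and \eqref{eq:low1}, the lower limit is at least $\|b_R\|^2/\chi^2$, which tends to $1$. Conversely, (F3) and $J\in\call$ give $\Phi_\beta(E_R(x))=O(J(x))$ for each $R$. So \eqref{eq:one} implies $G_\beta=O(J)$. Then \eqref{eq:one} and \eqref{eq:low2} yield \eqref{eq:middle} for $f=J$.
\end{proof}

\section{Proofs}\label{sec:proofs}
We prove Lemma \ref{lem:ald} and the results of Section \ref{sec:geom} first, and then the three theorems in order.

\subsection{Proof of Lemma \ref{lem:ald}}
$(\mathrm i)$ There is a finite set $Y\subset\Z^d$ such that every $x$ admits $y\in Y$ with $|x+y|\ge|x|+1$. For $x\ne0$ one takes a lattice point nearest to a fixed large multiple of $x/|x|$. Since $\psi\in\call$, it follows that $\Psi(r+1)/\Psi(r)\to1$. Hence, for each $\eta>0$,
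\[
 \Psi(r)\ge ce^{-\eta r}\quad\text{and}\quad\Psi\big(u\vee(r-u)\big)\le ce^{\eta u}\Psi(r),\qquad r,u\ge0.
\]
Both assertions follow by taking $\eta$ smaller than the decay rate of $a$.

$(\mathrm{ii})$ We may assume that $0\notin\mathcal A$. By \eqref{eq:SPsi} and $\Psi(r+1)/\Psi(r)\to1$, each $a\in\mathcal A$ satisfies
\[
 \lim_{r\to\infty}\frac1{\Psi(r)}\sum_ya(y)\Psi\big(|y|\vee(r-|y|)\big)=\|a\|.
\]
Choose $R$ so that this ratio is at most $2\|a\|$ for all $r\ge R$ and $a\in\mathcal A$. Put $\Psi_R(r)=\Psi(r\vee R)$. Then
\begin{equation}\label{eq:step}
 \sum_ya(y)\Psi_R\big(|y|\vee(r-|y|)\big)\le2\|a\|\Psi_R(r)\qquad\text{for all }r\ge0.
\end{equation}
For $r\ge R$ this follows from $\Psi_R\le\Psi$, and for $r<R$ from $\Psi_R\le\Psi(R)$.

In a decomposition $x=y_1+\dots+y_m$, some $y_i$ has maximal norm. Consider the terms where this holds for $i=m$; the other indices are treated in the same way. Put $r_0=|x|$ and $r_j=|y_j|\vee(r_{j-1}-|y_j|)$ for $1\le j<m$. Since $|y_m|\ge|y_j|$, induction gives $|y_{j+1}|+\dots+|y_m|\ge r_j$. In particular $|y_m|\ge r_{m-1}$. Also $|y_m|\ge|x|/m$. Therefore
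\[
 a_m(y_m)\le\kappa(x)\Psi_R(r_{m-1}),\qquad\kappa(x):=\sup_{|y|\ge|x|/m}\frac{a_m(y)}{\Psi_R(|y|)}.
\]
Sum over $y_{m-1},\dots,y_1$ in this order, using \eqref{eq:step} each time. The terms considered contribute at most
\[
 \kappa(x)\,2^{m-1}\,\Psi(|x|)\prod_{j<m}\|a_j\|.
\]
Finally, $\kappa(x)$ is bounded uniformly in $m$, $x$ and $a_m\in\mathcal A$. For fixed $m$ it tends to $[a_m]_\Psi$ as $|x|\to\infty$. \qed

\subsection{Proofs for Section \ref{sec:geom}}

\begin{proof}[Proof of Proposition \ref{prop:vol}]
Since $C$ is $\Phi_{\beta'}$-a.s.\ finite, we can choose $h>0$ with
\[
 \theta:=\Phi_{\beta'}\big[e^{-h\#C}\big]\ge\beta/\beta'.
\]
Put $w'=e^{\beta'J}-1$. By convexity $w\le\theta w'$. By (F3),
\begin{equation}\label{eq:theta}
 \Phi_{\Lambda',\beta'}\big[e^{-h\#C(v)}\big]\ge\theta\qquad\text{for every finite }\Lambda'\ni v.
\end{equation}
Fix a finite $\Lambda\ni0$. Let $\mu=\Phi_{\Lambda,\beta}$, and let $\mu'$ be the probability measure proportional to $e^{-h\#C}\Phi_{\Lambda,\beta'}$.

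Consider an assignment $\xi$ of states to some edges of $\Lambda$, which we call revealed. We say that $\xi$ is admissible if the vertex $0$ and the revealed open edges form a connected graph, with vertex set $V$ say, and every revealed edge meets $V$. We claim that
\begin{equation}\label{eq:dom}
 \mu[f(C)\mid\xi]\le\mu'[f(C)\mid\xi]
\end{equation}
for every admissible $\xi$ and every increasing set function $f$. We use induction on the number of unrevealed edges.

If no unrevealed edge meets $V$, then $C=V$ and \eqref{eq:dom} is an equality. Otherwise take an unrevealed edge $e=\{u,v\}$ with $u\in V$. Let $\xi^0$ and $\xi^1$ extend $\xi$ by declaring $e$ closed and open respectively. Both are admissible. Put $\varphi(C)=\one_{\{v\in C\}}+q^{-1}\one_{\{v\notin C\}}$, which is increasing because $q\ge1$. Opening $e$ in a configuration compatible with $\xi^0$ merges two clusters exactly when $v\notin C$. Hence
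\begin{align*}
 \frac{\mu(\xi^1)}{\mu(\xi^0)}&=w(e)\,\mu[\varphi(C)\mid\xi^0],\\
 \frac{\mu'(\xi^1)}{\mu'(\xi^0)}&=w'(e)\,\mu'\big[\one_{\{v\in C\}}+q^{-1}e^{-h\#C(v)}\one_{\{v\notin C\}}\,\big|\,\xi^0\big].
\end{align*}
Every edge revealed in $\xi^0$ meets $C$, and the density of $\mu'$ with respect to $\Phi_{\Lambda,\beta'}$ depends on $C$ only. So by (F2), given $\xi^0$ and $\calc(0)$, the configuration in $\Lambda\setminus C$ has law $\Phi_{\Lambda\setminus C,\beta'}$ under $\mu'$. By \eqref{eq:theta} and the induction hypothesis for $\xi^0$,
\[
 \frac{\mu'(\xi^1)}{\mu'(\xi^0)}\ge\theta w'(e)\,\mu'[\varphi(C)\mid\xi^0]\ge w(e)\,\mu[\varphi(C)\mid\xi^0]=\frac{\mu(\xi^1)}{\mu(\xi^0)}.
\]
Thus $r':=\mu'(\xi^1\mid\xi)\ge\mu(\xi^1\mid\xi)$. By (F1), $\mu[f\mid\xi^1]\ge\mu[f\mid\xi^0]$. The induction hypothesis for $\xi^0$ and $\xi^1$ now gives
\[
 \mu'[f\mid\xi]\ge r'\mu[f\mid\xi^1]+(1-r')\mu[f\mid\xi^0]\ge\mu[f\mid\xi].
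\]
This proves \eqref{eq:dom}.

Take the empty assignment and $f(C)=\one_{\{x\in C,\,\#C\ge n\}}$. By \eqref{eq:theta} the normalizing constant of $\mu'$ is at least $\theta$. Therefore
\[
 \Phi_{\Lambda,\beta}(x\in C,\ \#C\ge n)\le\theta^{-1}e^{-hn}G_{\beta'}(x).
\]
It remains to let $\Lambda\uparrow\Z^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fact}]
Fix a finite $\Lambda\ni0,x$. Let $F_0,\dots,F_k\ge0$ be increasing functions of the configuration, with $F_i$ determined by $\calc(v_i)$. Then
\begin{equation}\label{eq:distinct}
 \Phi_\Lambda\Big[\prod_{i=0}^kF_i;\ C(v_0),\dots,C(v_k)\ \text{are distinct}\Big]\le\prod_{i=0}^k\Phi[F_i].
\end{equation}
This follows by induction on $k$, for all $\Lambda$ at once: condition on $\calc(v_0)$ and apply (F2) and (F3).

Call the components formed by the short open edges short clusters. Suppose that $x\in C$, and take a shortest chain of short clusters from $0$ to $x$ in which consecutive ones are linked by long open edges. Either $0\connK x$, which has probability at most $g_K(x)$, or there are $k\ge1$ and vertices $0=v_0,u_0,v_1,u_1,\dots,v_k,u_k=x$ for which the following event $A$ occurs:
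\begin{itemize}
\item the edges $e_i=\{u_{i-1},v_i\}$, $1\le i\le k$, are long and open;
\item $v_i\connK u_i$ for $0\le i\le k$;
\item the short clusters $D_0,\dots,D_k$ of $v_0,\dots,v_k$ are distinct.
\end{itemize}

Fix these vertices. For $\omega\in A$, let $\omega'$ be obtained by closing all long edges that meet $D=\bigcup_iD_i$. In $\omega'$ the sets $D_i=C(v_i)$ are distinct clusters, so $\omega'$ determines $D$. Every preimage of $\omega'$ arises by opening $e_1,\dots,e_k$ and some set $\eta$ of other long edges meeting $D$. This lowers the number of clusters by at least $k$. Moreover,
\[
 \sum_\eta\prod_{e\in\eta}w(e)\le\prod_{e\text{ long},\ e\cap D\ne\emptyset}e^{\beta J(e)}\le e^{\vep_K\#D}.
\]
Since $q\ge1$, the preimages of $\omega'$ have total probability at most
\[
 \Phi_\Lambda(\omega')\,e^{\vep_K\#D}\prod_{i=1}^k\ell_K(v_i-u_{i-1}).
\]
Sum over $\omega'$ and apply \eqref{eq:distinct} with $F_i=e^{\vep_K\#C(v_i)}\one\{v_i\connK u_i\}$. We obtain
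\[
 \Phi_\Lambda(A)\le\prod_{i=1}^k\ell_K(v_i-u_{i-1})\prod_{i=0}^kg_K(u_i-v_i).
\]
Summing over the vertices and over $k$, and letting $\Lambda\uparrow\Z^d$, gives \eqref{eq:fact}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:light}]
The event $0\connK x$ forces $x\in C$ and $\#C\ge|x|/K$. So for $\vep_K\le\delta/2$,
\[
 e^{\vep_K\#C}\one\{0\connK x\}\le e^{-\delta|x|/(2K)}e^{\delta\#C}\one_{\{x\in C\}}.
\]
This gives both bounds. As $K\to\infty$, the left side tends to $\one_{\{x\in C\}}$ almost surely. The last assertion follows from \eqref{eq:M} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
Let $I_\Gamma$ be the event that all edges meeting the vertex set of $\Gamma$ are closed. Closing the edges of $\Gamma$ gives
\[
 P(\Gamma)=q^{1-\#\Gamma}\,\Phi(I_\Gamma)\prod_{e\in\Gamma}w(e),
\]
first in finite volume and then in the limit. The events $I_\Gamma$ are decreasing, so $\Phi(I_\Gamma\cap I_{\Gamma'})\ge\Phi(I_\Gamma)\Phi(I_{\Gamma'})$. This proves \eqref{eq:glue}.

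Recall that $w\ge\beta J$. Gluing two single vertices gives $G\ge\beta q^{-1}p_0^2J$. On $E_R(x)$ the cluster determines its two parts and the joining edge $\{u,v\}$. Hence
\[
 \Phi(E_R(x))\ge\beta q^{-1}\sum_{u,v}b_R(u)J(v-u)b_R(v-x).
\]
This is \eqref{eq:low1}, because $b_R$ is even. Finally, let $y\notin B_R\cup(x+B_R)$. The event that $\calc(0)$ is the path $0,y,x$ has probability at least $\beta^2q^{-2}p_0^3J(y)J(x-y)$. These events are disjoint from each other and from $E_R(x)$, which gives \eqref{eq:low2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sub}}
By Proposition \ref{prop:vol}, Lemma \ref{lem:light} applies with $t=0$. Thus $g_K$ decays exponentially for large $K$, $\|g_K\|\le M$, and $g_K\to G$ in $\ell^1$. Also $\|\ell_K\|\to0$, and $b_R\to G$ in $\ell^1$.

We first dispose of the terms $k\ne1$ in \eqref{eq:fact}. Let $f\in\cals$ be positive everywhere, with $J\le cf$. Then $[g_K]_f=0$, and $[\ell_K]_f\le c$ with $c$ independent of $K$. By Lemma \ref{lem:known} $(\mathrm{iii})$,
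\[
 [h_{K,k}]_f\le k\|g_K\|^{k+1}\|\ell_K\|^{k-1}[\ell_K]_f,\qquad k\ge1.
\]
If $M\|\ell_K\|<1/2$, Kesten's bound for $g_K*\ell_K$ gives $h_{K,k}\le c_K2^{-k}f$. So we may take upper limits term by term, and
\begin{equation}\label{eq:rest}
 \Big[\sum_{k\ne1}h_{K,k}\Big]_f\le c\sum_{k\ge2}kM^{k+1}\|\ell_K\|^{k-1}\to0\qquad\text{as }K\to\infty.
\end{equation}

\medskip\noindent
{\bf $(\mathrm{ii})$ implies $(\mathrm{iii})$ and $(\mathrm i)$.}
Take $f=J+\one_{\{J=0\}}$, which differs from $J$ on a finite set. Then $[\ell_K]_f=\beta/q$, so $[h_{K,1}]_f\le\beta\|g_K\|^2/q$. By \eqref{eq:fact} and \eqref{eq:rest}, letting $K\to\infty$, we get $\limsup G/J\le\beta\chi^2/q$. By \eqref{eq:low1} and $J\in\call$, we have $\liminf G/J\ge\beta\|b_R\|^2/q$ for every $R$. This proves $(\mathrm{iii})$. Property $(\mathrm i)$ follows from Lemma \ref{lem:known} $(\mathrm{ii})$.

\medskip\noindent
{\bf $(\mathrm{iii})$ implies $(\mathrm{ii})$.}
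Divide \eqref{eq:low2} by $J(x)$ and use \eqref{eq:low1}. We find
\[
 \beta^2q^{-2}p_0^3\limsup_{|x|\to\infty}\frac1{J(x)}\sum_{|y|>R,\,|x-y|>R}J(y)J(x-y)\le\frac\beta q\big(\chi^2-\|b_R\|^2\big).
\]
The right side vanishes as $R\to\infty$. So \eqref{eq:middle} holds for $J$.

\medskip\noindent
{\bf $(\mathrm i)$ implies $(\mathrm{ii})$.}
Now take $f=G$, which is allowed because $J\le cG$. Every sequence tending to infinity has a subsequence $(x_n)$ along which
\[
 j(y)=\lim_{n\to\infty}J(x_n+y)/G(x_n)
\]
exists for all $y$. Since $G\in\call$, we have $G(x_n+y)/G(x_n)\to1$, and $j$ is bounded. Evaluating \eqref{eq:low1} at $x_n+y$ gives $\beta q^{-1}b_R^{*2}*j(y)\le1$.

By Lemma \ref{lem:known} $(\mathrm i)$, $\ell_K(x_n+z)/G(x_n)\le ce^{\eta|z|}$ for any $\eta>0$. As $g_K^{*2}$ decays exponentially, dominated convergence gives
\[
 h_{K,1}(x_n+y)/G(x_n)\to\beta q^{-1}g_K^{*2}*j(y).
\]
So \eqref{eq:fact} and \eqref{eq:rest} give $1\le\beta q^{-1}g_K^{*2}*j(y)+o(1)$ as $K\to\infty$. Letting $R,K\to\infty$, we conclude that $\beta q^{-1}G^{*2}*j\equiv1$. Equivalently,
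\begin{equation}\label{eq:wiener}
 G*G*(j-j_0)\equiv0,\qquad j_0=q/(\beta\chi^2).
\end{equation}

The isolated vertices provide the atom that lets us cancel $G$. For finitely supported $\phi:\Z^d\to\mathbb C$,
\[
 \sum_{x,y}\phi(x)\overline{\phi(y)}\big(G(x-y)-p_0\one_{\{x=y\}}\big)=\Phi\Big[\sum_D\Big|\sum_{x\in D}\phi(x)\Big|^2\Big]\ge0,
\]
where $D$ runs over the clusters with at least two vertices. Hence the Fourier transform of $G$ is at least $p_0>0$ everywhere. By Wiener's lemma, a function in $\ell^1(\Z^d)$ whose Fourier transform has no zero has a convolution inverse in $\ell^1(\Z^d)$. Applying the inverse of $G$ twice to \eqref{eq:wiener} gives $j\equiv j_0$.

The original sequence was arbitrary, so $J\sim j_0G$. Lemma \ref{lem:known} $(\mathrm{ii})$ gives $J\in\cals$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $h$ be given by Proposition \ref{prop:vol} for $(\beta,\beta')$, and put $\delta=h/4$. The case $t=0$ follows from that proposition, so let $t\in\calw_{\beta'}\setminus\{0\}$.

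\medskip\noindent
{\bf Finiteness for smaller tilts.}
We first check that $G_{\beta'}$ decays exponentially. If $x\in C$ and $\#C\le n$, there is an open self-avoiding path from $0$ to $x$ with fewer than $n$ edges. Put $A=1\vee\beta'\sum_ye^{a|y|}J(y)$. By (F3), and by Proposition \ref{prop:vol} applied to $\beta'$ and a larger subcritical value, there is $h'>0$ such that
\[
 G_{\beta'}(x)\le ce^{-h'n}+\sum_{k<n}(\beta'J)^{*k}(x)\le ce^{-h'n}+nA^ne^{-a|x|}.
\]
Taking $n=\lceil\kappa|x|\rceil$ with $\kappa>0$ small gives exponential decay.

Proposition \ref{prop:vol} gives $\Phi_\beta[e^{3\delta\#C};x\in C]\le cG_{\beta'}(x)$, and we know that $e^{t\cdot x}G_{\beta'}(x)\le1$. Hence, for $0<\theta<1$,
\begin{equation}\label{eq:apriori}
 \sum_xe^{\theta t\cdot x}\,\Phi_\beta\big[e^{3\delta\#C};\,x\in C\big]\le c\sum_xG_{\beta'}(x)^{1-\theta}<\infty.
\end{equation}

\medskip\noindent
{\bf A bound independent of $\theta$.}
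A bridge is a pair $(\Gamma,x)$ such that $\Gamma$ is a finite connected graph containing $0$ and $x$, and $0\le t\cdot y\le t\cdot x$ for all vertices $y$ of $\Gamma$. Let $\calb$ be the set of bridges, and put
\[
 Z_\theta(\lambda)=\sum_{(\Gamma,x)\in\calb}P(\Gamma)\,e^{\theta t\cdot x+\lambda\#\Gamma}.
\]
By \eqref{eq:apriori}, $Z_\theta(3\delta)<\infty$ for $0<\theta<1$.

Choose $z$ with $J(z)>0$ and $t\cdot z>0$. Given bridges $(\Gamma_0,x_0),\dots,(\Gamma_k,x_k)$, put $y_i=\sum_{j<i}(x_j+z)$. The graphs $\Gamma_i+y_i$ lie in disjoint slabs orthogonal to $t$. Joining them by the edges $\{y_i-z,y_i\}$, $1\le i\le k$, produces a bridge $(\Gamma,y_k+x_k)$. The original sequence is determined by this bridge and the set $\{y_1,\dots,y_k\}$ of $k$ of its vertices. So \eqref{eq:glue} gives
\[
 \Big(\frac{w(z)}q\Big)^kZ_\theta(2\delta)^{k+1}\le\sum_{(\Gamma,x)\in\calb}\binom{\#\Gamma}kP(\Gamma)\,e^{\theta t\cdot x+2\delta\#\Gamma}.
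\]
Multiply by $\delta^k$ and sum over $k\ge0$. Since $(1+\delta)^n\le e^{\delta n}$, the right sides sum to at most $Z_\theta(3\delta)<\infty$. The geometric series on the left must therefore converge, so $Z_\theta(2\delta)<q/(\delta w(z))$. Letting $\theta\uparrow1$, we obtain
\begin{equation}\label{eq:Z}
 Z_1(2\delta)\le\frac q{\delta w(z)}.
\end{equation}

\medskip\noindent
{\bf From bridges to all clusters.}
Let $\Gamma$ be any finite connected graph containing $0$ and $x$. Choose vertices $u$ and $v$ of $\Gamma$ that respectively minimize and maximize $y\mapsto t\cdot y$. Then $(\Gamma-u,v-u)$ is a bridge, $P(\Gamma-u)=P(\Gamma)$, and $t\cdot x\le t\cdot(v-u)$. The pair $(\Gamma,x)$ is determined by this bridge and its two vertices $-u$ and $x-u$. Since $C$ is a.s.\ finite,
\[
 M\le\sum_{(\Gamma,x)\in\calb}(\#\Gamma)^2P(\Gamma)\,e^{t\cdot x+\delta\#\Gamma}\le cZ_1(2\delta).
\]
Together with \eqref{eq:Z}, this proves \eqref{eq:M}.

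\medskip\noindent
{\bf Proof of \eqref{eq:sharp}.}
Let $\beta<\sat(s)$. There is $\beta'\in(\beta,\beta_c)$ with $\nu_{\beta'}(s)=\rho(s)$. By the Hahn--Banach theorem there is $t\in\calw_{\beta'}$ with $t\cdot s=\nu_{\beta'}(s)$. As $\nu_{\beta'}\le\rho$, this $t$ is dual to $s$, and $\chi_t(\beta)\le M<\infty$.

Conversely, suppose that $\chi_t(\beta)<\infty$ with $t$ dual to $s$. Then $G_\beta^t$ is bounded. So $\nu_\beta(s)\ge t\cdot s=\rho(s)$, and $\beta\le\sat(s)$. \qed

\subsection{Proof of Theorem \ref{thm:sat}}
We restrict $x$ to the set where $\rho(x)-t\cdot x\le A$, for a fixed $A$. Since $t\cdot z\le\nu_{\beta'}(z)\le\rho(z)$ for all $z$, on this set we have
\begin{equation}\label{eq:surcharge}
 e^{\rho(x)-\rho(x-y)}\le e^{A+t\cdot y}\quad\text{for all }y,\qquad J^t(x)\ge c\Psi(|x|)\quad\text{for }x\ne0.
\end{equation}
The second inequality uses the al.d.\ property. For $b\ge0$ put
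\[
 H_b(x)=\sum_yb^{*2}(y)\,e^{\rho(x)-\rho(x-y)}.
\]
By Theorem \ref{thm:sharp}, \eqref{eq:M} holds. Hence $1\le H_G(x)\le e^A\chi_t^2<\infty$, and it suffices to prove that
\begin{equation}\label{eq:goal}
 G(x)/J(x)-\beta q^{-1}H_G(x)\to0.
\end{equation}
We have $b_R^t\to G^t$ in $\ell^1$ by monotone convergence, and $g_K^t\to G^t$ in $\ell^1$ by Lemma \ref{lem:light}. So by \eqref{eq:surcharge}, both $H_{b_R}$ and $H_{g_K}$ converge to $H_G$, uniformly in $x$.

\medskip\noindent
{\bf Lower bound.}
The function $b_R$ has finite support and $\psi\in\call$. Therefore \eqref{eq:low1} gives $G(x)/J(x)\ge\beta q^{-1}H_{b_R}(x)-o(1)$. Letting $R\to\infty$ shows that the lower limit in \eqref{eq:goal} is at least $0$.

\medskip\noindent
{\bf The term with one long edge.}
Take $K$ so large that $\vep_K\le\delta/2$. Write
\[
 \frac{h_{K,1}(x)}{J(x)}=\sum_yg_K^{*2}(y)\,e^{\rho(x)-\rho(x-y)}\;\frac{\ell_K(x-y)e^{\rho(x-y)}}{\psi(x)}.
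\]
For fixed $y$ the last fraction tends to $\beta/q$. By Lemma \ref{lem:known} $(\mathrm i)$ it is at most $c\psi(x-y)/\psi(x)\le ce^{\eta|y|}$, for any $\eta>0$. By Lemma \ref{lem:light}, $(g_K^t)^{*2}$ decays exponentially. So \eqref{eq:surcharge} and dominated convergence give
\begin{equation}\label{eq:k1}
 h_{K,1}(x)/J(x)-\beta q^{-1}H_{g_K}(x)\to0.
\end{equation}

\medskip\noindent
{\bf The other terms.}
We have $\ell_K^t\le cJ^t$ and $J^t\le\psi$. Thus $\ell_K^t\in\cals(\Psi)$ and $[\ell_K^t]_\Psi\le c$, with $c$ independent of $K$. Also $\lambda_K:=\|\ell_K^t\|\to0$ as $K\to\infty$. By Lemma \ref{lem:light} and Lemma \ref{lem:ald} $(\mathrm i)$, we have $g_K^t\in\cals(\Psi)$, $[g_K^t]_\Psi=0$ and $\|g_K^t\|\le M$. Apply Lemma \ref{lem:ald} $(\mathrm{ii})$ to $\mathcal A=\{g_K^t,\ell_K^t\}$ with $m=2k+1$. For $k\ge1$ it gives
\begin{align*}
 h_{K,k}^t(x)&\le c_K4^k\big(kM^{k+1}\lambda_K^{k-1}+(k+1)M^k\lambda_K^k\big)\Psi(|x|),\\
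 [h_{K,k}^t]_\Psi&\le c\,4^kkM^{k+1}\lambda_K^{k-1}.
\end{align*}
If $4M\lambda_K<1$, the first bound is summable in $k$, so we may take upper limits term by term. Since $h_{K,k}/J=h_{K,k}^t/J^t$, \eqref{eq:surcharge} yields
\begin{equation}\label{eq:k2}
 \limsup_{|x|\to\infty}\frac1{J(x)}\sum_{k\ne1}h_{K,k}(x)\le c\sum_{k\ge2}4^kkM^{k+1}\lambda_K^{k-1},
\end{equation}
where $c$ does not depend on $K$. The right side tends to $0$ as $K\to\infty$.

Insert \eqref{eq:k1} and \eqref{eq:k2} in \eqref{eq:fact} and let $K\to\infty$. The upper limit in \eqref{eq:goal} is then at most $0$, which completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor:sat}]
Choose $\beta'\in(\beta,\beta_c)$ and $t\in\calw_{\beta'}$ dual to $s$, as in the proof of \eqref{eq:sharp}. Then $\rho(x_n)-t\cdot x_n$ is bounded. We have $J^t\le\psi$, and $\|J^t\|\le c\chi_t(\beta)<\infty$ by Theorem \ref{thm:sharp}. In both cases $\psi\in\call$ is al.d., so only \eqref{eq:SPsi} for $a=J^t$ remains to be checked.

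In case $(a)$, $\Psi(|y|\vee(r-|y|))\le\Psi(r/2)\le c\Psi(r)$, and summability of $J^t$ is enough. In case $(b)$, $\Psi(r)$ is comparable to $e^{-ar^\eta}$. For fixed $u$, the function $r\mapsto r^\eta-(u\vee(r-u))^\eta$ is largest at $r=2u$. Hence
\[
 J^t(y)\,\frac{\Psi(|y|\vee(r-|y|))}{\Psi(r)}\le c\,e^{-a(2-2^\eta)|y|^\eta},
\]
which is summable. So Theorem \ref{thm:sat} applies.

Suppose that $\rho$ is differentiable at $s$. Then $t=\nabla\rho(s)$. For fixed $y$, all subgradients of $\rho$ at $x_n$ and at $x_n-y$ converge to $t$, so $\rho(x_n)-\rho(x_n-y)\to t\cdot y$. If instead $x_n=ns$, then $\rho(ns)-\rho(ns-y)$ converges for every norm, because a convex function has one-sided directional derivatives. In both situations \eqref{eq:surcharge} allows us to pass to the limit in the sum in \eqref{eq:sat}. In the first one the limit of the sum is $\|(G^t)^{*2}\|=\chi_t(\beta)^2$.
\end{proof}

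\end{document}
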